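\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Three magnetotelluric stations determine a two-dimensional earth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the E-polarization magnetotelluric impedances at three unequally spaced stations, as functions of frequency, determine any bounded conductivity anomaly buried in a known layered host over a perfect conductor. So do the tippers. For an open and dense set of anomalies, the impedance and tipper at one station suffice. Earlier theorems use data on a whole profile and assume piecewise analyticity. We continue the data around a logarithmic branch point at the bottom of the continuous spectrum, and then follow an exponentially small eigenvalue to zero frequency.
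\end{abstract}
\maketitle

\section{Introduction}

A magnetotelluric station records the natural electric and magnetic fields at one point of the earth's surface, and returns their ratios as functions of frequency. Tikhonov \cite{ti} proved that one station determines a conductivity which depends only on depth. When the conductivity also varies in one horizontal direction, the unknown is a function of two variables, and the known uniqueness theorems accordingly use data from every point of a line. A survey, however, has finitely many stations.

We show that finitely many are enough. In Section \ref{s:three} we state that three stations determine every buried anomaly, with no regularity or sign assumption. In Section \ref{s:one} we state that one station determines most of them. Section \ref{s:method} explains how functions of one variable come to carry this much information.

\subsection{Three stations}\label{s:three}

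We use coordinates $(x,y)$ in which $y\le0$ is a perfect conductor, $0<y<H$ is the earth, and $y>H$ is the air. The \emph{host} conductivity $\sigma_0(y)$ vanishes in the air. On $[0,H]$ it is bounded below by a positive constant and piecewise $C^1$, with finitely many pieces. An \emph{anomaly} is a real function $m\in L^\infty$, compactly supported in $\{0<y<H\}$, such that $\sigma=\sigma_0+m$ is bounded below by a positive constant in the earth.

In E-polarization at frequency $\omega$, put $s=i\mu_0\omega$. The electric field has one component $u$, which solves
\begin{equation}\label{e:fwd}
\Delta u=s\sigma u \ \text{ in } \{y>0\},\qquad u|_{y=0}=0,\qquad \nabla(u-u_0)\in L^2.
\end{equation}
Here $u_0(y)$ solves $u_0''=s\sigma_0u_0$ with $u_0(0)=0$ and $u_0'(0)=1$. By the Lax--Milgram lemma and Poincar\'e's inequality in the layer, \eqref{e:fwd} has a unique solution when $s\notin(-\infty,0)$ or $|s|$ is small. The solution is $C^1$, and holomorphic in $s$.

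A \emph{station} is a point $p=(x_j,H)$. Up to known factors, the \emph{impedance} and the \emph{tipper} there are
\[
\frac{u(p)}{\partial_yu(p)}\qquad\text{and}\qquad \frac{\partial_xu(p)}{\partial_yu(p)}.
\]
They are meromorphic in $s$, since $u=y$ at $s=0$. We say that two such functions \emph{agree} if they are equal on a set of positive frequencies with a finite accumulation point.

\begin{thm}\label{t:three}
Let $m_1$ and $m_2$ be anomalies in the same host. Take three distinct stations, none of which is the midpoint of the other two. If the impedances of $m_1$ and $m_2$ agree at all three stations, or if their tippers do, then $m_1=m_2$ almost everywhere.
\end{thm}

Any four stations contain such a triple. The stations may be arbitrarily close to each other and arbitrarily far from the anomalies.

\subsubsection{Background and context}
In one dimension, uniqueness is due to Tikhonov \cite{ti} and, for a spherical earth, Bailey \cite{ba}. In two dimensions, Weidelt \cite{we} treated analytic conductivities and Gusarov \cite{gu} piecewise analytic ones. Berdichevsky and Dmitriev \cite{bd04} proved a corresponding theorem for the tipper. These results, surveyed in \cite[Chapter 10]{bd08}, use data on the whole line $y=H$. Assylbekov and de Hoop \cite{ad} treat the three-dimensional problem with boundary data for all sources, rather than one plane wave. We know of no earlier uniqueness theorem for the two-dimensional problem that uses finitely many stations.

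Our model is narrower than some of these in other respects. The host is known, as it would be from Tikhonov's theorem applied far from the anomaly. It rests on a perfect conductor, and the anomaly does not reach the surface. We do not treat B-polarization, and we prove no stability estimate.

\subsection{One station}\label{s:one}

The impedance at one station cannot suffice, because it is unchanged when $m$ is reflected in the vertical line through the station. The tipper changes sign under this reflection. For $\xi\in\R$ put
\[
M_1(\xi)=\int m\,y\sinh(\xi y)\,e^{i\xi x}\,dx\,dy,\qquad M_2(\xi)=\int m\sinh^2(\xi y)\,e^{2i\xi x}\,dx\,dy.
\]
We call $m$ \emph{skew} if $\im\big(\overline{M_1(\xi)}^{\,2}M_2(\xi)\big)\ne0$ for some $\xi$. For fixed $\xi\ne0$ this expression is a nonzero continuous cubic polynomial in $m$. Hence skew anomalies are open and dense, in the $L^\infty$ topology, among those supported in a given rectangle. The condition is invariant under horizontal translation.

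\begin{thm}\label{t:one}
Let $m_1$ and $m_2$ be anomalies in the same host, whose impedances and tippers agree at one station. Then $m_1=m_2$ almost everywhere in each of the following cases.
\begin{enumerate}
\item The anomaly $m_1$ is skew, and $m_2$ is arbitrary.
\item Both anomalies are supported in $\{y<H/2\}$.
\end{enumerate}
\end{thm}

We do not know whether one station suffices for every anomaly.

\subsubsection{Background and context}
Work on single stations has asked whether a two-dimensional response can be imitated by a layered earth. Weidelt and Kaikkonen \cite{wk} showed that this is not always possible in B-polarization, and Parker \cite{pa} showed it in E-polarization. Theorem \ref{t:one} says that the response usually identifies the anomaly itself.

\subsection{Method of proof}\label{s:method}

The data have a logarithmic branch point at a negative value $s_0$ of $s$. Going around it adds to the Green's operator a term of rank two, made of guided waves with horizontal wavenumber $\pm\xi(s)$. As $\xi\to-\infty$, the corresponding value of $s$ tends to zero like $e^{-2H|\xi|}$. This outweighs the growth of the waves on a buried anomaly, and allows us to treat $\xi$ and $s$ as independent variables. Each repetition of the argument produces one more free wavenumber. At $s=0$ the resulting identities are explicit.

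Splitting a finite rank logarithmic term off a resolvent, and continuing to the Riemann surface of the logarithm, is a technique of two-dimensional scattering theory; see Christiansen, Datchev, and Griffin \cite[Section 3.2]{cdg}. For the algebraic relation between different sheets, see Christiansen and Hislop \cite{ch}. Our last step uses products of harmonic exponentials, as in Calder\'on's linearized problem \cite{ca}. Section \ref{s:inv} borrows from Belishev's boundary control method \cite{be}.

\section{Preliminaries}

Fix a rectangle $B=[-L,L]\times[h_0,h]$, with $0<h_0<h<H$, containing the supports of the anomalies. We write $\langle f,g\rangle=\int_Bfg$, without complex conjugation.

\subsection{The host}
Let $\phi(y;\xi,s)$ solve $\phi''=(\xi^2+s\sigma_0)\phi$ on $[0,H]$, with $\phi(0)=0$ and $\phi'(0)=1$. It is entire in $(\xi,s)$ and even in $\xi$. For bounded $s$, the Volterra equation for $\phi$ gives $|\phi|+|\phi'|\le Ce^{|\re\xi|y}$, and $|\phi|\le Ce^{\xi y}/\xi$ when $\xi\ge1$. Hence, as $\xi\to+\infty$,
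\begin{equation}\label{e:W}
W(\xi,s):=\phi'(H)+\xi\phi(H)=e^{\xi H}+s\int_0^He^{\xi(H-y)}\sigma_0\phi\,dy=e^{\xi H}\big(1+O(1/\xi)\big).
\end{equation}
For real $\xi$, the zeros of $W(\xi,\cdot)$ are the negatives of the eigenvalues $E$ of
\[
-f''+\xi^2f=E\sigma_0f,\qquad f(0)=0,\qquad f'(H)+\xi f(H)=0.
\]
Let $E(\xi)$ be the lowest one. It is simple, and therefore real analytic in $\xi$.

\begin{lem}\label{l:E}
We have $E>0$ and $E'>0$ on $\R$, and $E(\xi)\le C\xi^2e^{-2H|\xi|}$ for $\xi\le-1$.
\end{lem}

\begin{proof}
The number $E(\xi)$ is the minimum of $\int(f'+\xi f)^2/\int\sigma_0f^2$ over $f$ with $f(0)=0$. It is positive because the numerator vanishes only for $f=0$. For $\xi<0$ and $f=\sinh(|\xi|y)$ we have $f'+\xi f=|\xi|e^{-|\xi|y}$, which gives the upper bound.

Now let $f>0$ be the normalized minimizer and put $\chi=f'+\xi f$. Then $(e^{-\xi y}\chi)'=-E\sigma_0e^{-\xi y}f<0$ and $\chi(H)=0$. Thus $\chi>0$ on $(0,H)$, and $E'=2\int f\chi>0$.
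\end{proof}

Put $s_0=-E(0)$ and $\Omega=\C\setminus(-\infty,s_0]$. By Lemma \ref{l:E}, $W$ has no zeros in $[0,\infty)\times\Omega$, and $\xi=0$ is the only zero of $W(\cdot,s_0)$ in $[0,\infty)$. Moreover, $-E(\xi)\in(s_0,0)\subset\Omega$ for all $\xi<0$.

\subsection{The Green's operator}
For $f\in L^2(B)$, let $G(s)f$ be the finite energy solution of $(-\Delta+s\sigma_0)w=f$ with $w|_{y=0}=0$. By a Fourier transform in $x$, its kernel in the layer is
\begin{equation}\label{e:G}
\frac1\pi\int_0^\infty\cos\xi(x-x')\,\frac{\phi(\min(y,y'))\,\tilde\phi(\max(y,y'))}{W(\xi,s)}\,d\xi,
\end{equation}
where $\tilde\phi$ solves the same equation as $\phi$, with $\tilde\phi(H)=1$ and $\tilde\phi'(H)=-\xi$.

Of a function $w$ we need only its restriction to $B$ and its \emph{jets} $(w,\partial_xw,\partial_yw)$ at the stations. Let $\mathcal X$ be the Banach space of such data, and regard $G(s)$ as a map $L^2(B)\to\mathcal X$. The integrand in \eqref{e:G} is a compact operator. As $\xi\to\infty$, its $L^2(B)$ component has norm $O(\xi^{-2})$, and its jets decay exponentially by \eqref{e:W}. So $G(s)$ is compact, and holomorphic in $\Omega$.

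Define
\[
e_\xi=e^{i\xi x}\phi(y;\xi,s),\qquad \Pi_\xi f=\langle e_{-\xi},f\rangle e_\xi+\langle e_\xi,f\rangle e_{-\xi}.
\]
Thus $e_0=u_0$, and $e_\xi=e^{i\xi x}\sinh(\xi y)/\xi$ when $s=0$. The operator $\Pi_\xi\colon L^2(B)\to\mathcal X$ is entire in $(\xi,s)$ and even in $\xi$. Fix $\gamma\in(H+h,2H)$. For bounded $s$,
\begin{equation}\label{e:Pi}
\|\Pi_\xi\|\le Ce^{\gamma|\re\xi|+C|\im\xi|}.
\end{equation}
For $h<y\le H$, formula \eqref{e:G} reads
\begin{equation}\label{e:top}
G(s)f(x,y)=\frac1{2\pi}\int_\R e^{i\xi x}\,\frac{\tilde\phi(y;|\xi|,s)}{W(|\xi|,s)}\,\langle e_{-\xi},f\rangle\,d\xi.
\end{equation}

\begin{lem}\label{l:supp}
If $s\in\Omega$ and $\langle e_\xi,f\rangle=0$ for all real $\xi$, then $G(s)f$ vanishes in the layer outside $B$.
\end{lem}

\begin{proof}
It vanishes for $y>h$ by \eqref{e:top}. The complement of $B$ in the layer is connected, so unique continuation applies.
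\end{proof}

By Lemma \ref{l:E}, the map $\xi\mapsto-E(\xi)$ has a holomorphic inverse $\xi(s)$ near $s_0$, with $\xi(s_0)=0$.

\begin{lem}\label{l:log}
For $s\in\Omega$ near $s_0$,
\[
G(s)=G^\flat(s)+\kappa(s)\log(s-s_0)\,\Pi_{\xi(s)},
\]
where the compact operator $G^\flat$ and the scalar $\kappa$ are holomorphic near $s_0$, and $\kappa(s_0)\ne0$.
\end{lem}

\begin{proof}
We have $\partial_\xi W(0,s_0)=\phi(H)\neq0$, so near $(0,s_0)$ the function $W$ is $\xi-\xi(s)$ times a nonvanishing factor. Where $W=0$ we have $\tilde\phi=\phi/\phi(H)$. The residue of the integrand of \eqref{e:G} at $\xi(s)$ is therefore $\Pi_{\xi(s)}/(2\pi\phi(H)\partial_\xi W)$. Subtract this polar part on a short interval $[0,\varepsilon]$. What remains is holomorphic near $s_0$. Finally,
\[
\int_0^\varepsilon\frac{d\xi}{\xi-\xi(s)}=\log(\varepsilon-\xi(s))-\log(-\xi(s)),
\]
and this differs from $-\log(s-s_0)$ by a holomorphic function.
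\end{proof}

For an anomaly $m$, put $T(s)=m(I+sG(s)m)^{-1}$. By the analytic Fredholm theorem, $T$ is meromorphic in $\Omega$. It is holomorphic on a disk $|s|\le r$, and $T(0)=m$. The solution of \eqref{e:fwd} is $u=e_0-sGTe_0$. We will use the amplitude
\[
A(\xi,s)=\langle e_\xi,Te_0\rangle.
\]

\subsection{Entire functions}
The first lemma is where the smallness of $E(\xi)$ is used.

\begin{lem}\label{l:decay}
\begin{enumerate}
\item An entire function of exponential type which decays exponentially at both ends of $\R$ is zero.
\item Let $\Phi(\xi,s)$ be holomorphic for $\xi\in\C$ and $|s|\le r$, even in $\xi$, and bounded by the right side of \eqref{e:Pi}. If $\Phi(\xi,-E(\xi))=0$ for all sufficiently negative $\xi$, then $\Phi\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the Fourier transform is real analytic, and compactly supported by the Paley--Wiener theorem.

In (2), suppose $\Phi\not\equiv0$. After dividing by a power of $s$, we may assume $\Phi(\cdot,0)\not\equiv0$; the bound survives by the maximum principle. Schwarz's lemma and Lemma \ref{l:E} give, as $\xi\to-\infty$,
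\[
|\Phi(\xi,0)|=|\Phi(\xi,0)-\Phi(\xi,-E(\xi))|\le C\xi^2e^{(\gamma-2H)|\xi|}.
\]
Since $\Phi$ is even and $\gamma<2H$, this contradicts (1).
\end{proof}

The second lemma says that one combination of $e_\xi$ and $e_{-\xi}$ for each $\xi$ is enough in the linearized problem. Its proof uses the following fact. If $g\in L^1(\R)$ and the convex hull of its support has finite length $\ell>0$, then
\begin{equation}\label{e:ind}
\limsup_{R\to\infty}R^{-1}\log\big|\hat g(Re^{i\theta})\,\hat g(-Re^{i\theta})\big|=\ell\,|\sin\theta|.
\end{equation}
This is Titchmarsh's convolution theorem together with the formula for the indicator of a Fourier transform; see \cite[Lectures 16--17]{le}.

\begin{lem}\label{l:end}
Let $s=0$, let $q\in L^\infty(B)$, and let $a\not\equiv0$ be entire of exponential type. Put $v_\xi=a(-\xi)e_\xi+a(\xi)e_{-\xi}$. If $\langle e_\eta,qv_\xi\rangle=0$ for all $\eta,\xi\in\C$, then $q=0$.
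\end{lem}

\begin{proof}
Put $\zeta=x+iy$. By Lemma \ref{l:supp}, $qv_\xi$ is the Laplacian of a function supported in $B$. It is therefore orthogonal to $e^{i(\beta+\xi)\zeta}$ for every $\beta\in\C$. Since
\[
2\xi e^{i\xi\zeta}e_\xi=e^{2i\xi x}-e^{2i\xi\zeta},\qquad 2\xi e^{i\xi\zeta}e_{-\xi}=1-e^{-2\xi y},
\]
this means that
\[
\int qe^{i\beta\zeta}\big(e^{2i\xi x}-e^{2i\xi\zeta}\big)=\frac{a(\xi)}{a(-\xi)}\,\Psi,\qquad\text{where }\Psi=\int qe^{i\beta\zeta}\big(e^{-2\xi y}-1\big).
\]
Apply $X=\partial_\xi-2\partial_\beta$, which annihilates $e^{i(\beta+2\xi)\zeta}$, and then fix $\beta$. With $g(x)=2e^{i\beta x}\int q\,ye^{-\beta y}\,dy$, we obtain
\begin{equation}\label{e:Theta}
\Theta(\xi):=\int g(x)e^{2i\xi x}\,dx=\frac{a(\xi)}{a(-\xi)}\Big(X\Psi+\Big(\frac{a'}a(\xi)+\frac{a'}a(-\xi)\Big)\Psi\Big).
\end{equation}
Both $\Psi$ and $X\Psi$ are $O(e^{2H|\re\xi|})$.

Let $\xi_n$ be the nonzero zeros of $a$. There are $O(R)$ of them in $|\xi|\le R$, so $\sum|\xi_n|^{-2}<\infty$. By the Borel--Cantelli lemma, for almost every $\theta$ all but finitely many $\xi_n$ are at distance at least $|\xi_n|^{-1}$ from the line $e^{i\theta}\R$. On such a line, Hadamard's factorization gives $a'/a=O(|\xi|^2)$ at infinity.

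Multiply \eqref{e:Theta} at $\xi$ by \eqref{e:Theta} at $-\xi$. The factors $a(\pm\xi)/a(\mp\xi)$ cancel, and so on this line
\[
\Theta(\xi)\Theta(-\xi)=O\big(|\xi|^4e^{4H|\re\xi|}\big).
\]
If $g\ne0$, then \eqref{e:ind} gives $2\ell|\sin\theta|\le4H|\cos\theta|$, which is false for $\theta$ near $\pi/2$. Hence $g=0$ for every $\beta$, and $q=0$.
\end{proof}

\section{Continuation of the data}

In this section we compare two anomalies $m_1,m_2$, with $q=m_1-m_2$, through one measurement at a station $p=(x_j,H)$. Let $Dw=\partial_yw(p)$. Let $Nw=w(p)$ if the measurement is the impedance, and $Nw=\partial_xw(p)$ if it is the tipper. We assume throughout that this measurement agrees for $m_1$ and $m_2$.

\subsection{Adding free wavenumbers}
Given $\xi_1,\dots,\xi_n\in\C$ and $t=(t_1,\dots,t_n)$, put $\Pi=\sum t_i\Pi_{\xi_i}$. For $\nu=1,2$, let $u_\nu(s,t)\in\mathcal X$ solve $u=e_0-(sG+\Pi)m_\nu u$. Explicitly,
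\begin{equation}\label{e:ut}
u_\nu(s,t)=e_0-sGT_\nu e_0-(I-sGT_\nu)(I+\Pi T_\nu)^{-1}\Pi T_\nu e_0.
\end{equation}
Since $\Pi$ has finite rank, this is a rational function of $t$. It is regular at $t=0$, where it is the physical field. Put
\[
F(s,t)=Nu_1\,Du_2-Nu_2\,Du_1.
\]
Our assumption says that $F(s,0)=0$ for all $s$.

\begin{lem}\label{l:free}
For all $n$, all $\xi_1,\dots,\xi_n\in\C$, and all $|s|\le r$, the rational function $F(s,\cdot)$ is zero.
\end{lem}

\begin{proof}
Let $F_n(\xi_1,\dots,\xi_n,s)=\partial_{t_1}\cdots\partial_{t_n}F(s,0)$. Every derivative of $F$ at $t=0$ has this form if we repeat some of the $\xi_i$, so it suffices to show that every $F_n$ is zero. By \eqref{e:ut}, $F_n$ is a finite sum of terms built from $e_0$, $sG$, $T_1$, $T_2$, and the $\Pi_{\xi_i}$, with each $\Pi_{\xi_i}$ occurring exactly once. It is meromorphic in $s\in\Omega$, and entire and even in each $\xi_i$.

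We know that $F_0=0$. Suppose $F_n=0$, and fix $\xi_1,\dots,\xi_n$. By Lemma \ref{l:log} and the analytic Fredholm theorem, $T_1$ and $T_2$ continue meromorphically to the universal cover of a punctured disk about $s_0$. The identity $F_n=0$ persists there. After $l$ turns about $s_0$, the operator $sG$ has become
\[
sG+2\pi il\,s\kappa(s)\,\Pi_{\xi(s)}.
\]
Take $s\in\Omega$ near $s_0$, outside the countable set where some continuation of $I+sGm_\nu$ fails to be invertible, and put $\xi_{n+1}=\xi(s)$. The rational function
\[
t_{n+1}\longmapsto\partial_{t_1}\cdots\partial_{t_n}F(s,0,\dots,0,t_{n+1})
\]
then vanishes on the infinite set $2\pi is\kappa(s)\mathbb Z$. It is therefore zero, and so is its derivative at $0$.

Taking $s>s_0$, we have shown that
\begin{equation}\label{e:curve}
F_{n+1}(\xi_1,\dots,\xi_n,\xi,-E(\xi))=0
\end{equation}
for all but countably many negative $\xi$ near $0$. Since $-E(\xi)\in\Omega$ for $\xi<0$, the left side is meromorphic in a neighborhood of $(-\infty,0)$. Thus \eqref{e:curve} holds for all sufficiently negative $\xi$.

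For $|s|\le r$, the function $F_{n+1}$ obeys the bound \eqref{e:Pi} in $\xi_{n+1}$, because it is linear in $\Pi_{\xi_{n+1}}$. Lemma \ref{l:decay}(2) gives $F_{n+1}=0$ for $|s|\le r$, and hence for all $s\in\Omega$.
\end{proof}

\subsection{The limit of zero frequency}\label{s:zero}
Suppose that the amplitudes $A_1$ and $A_2$ are not both identically zero. Let $s^k$ be the highest power of $s$ dividing both, and put $a_\nu(\xi)=\lim_{s\to0}s^{-k}A_\nu(\xi,s)$. At least one $a_\nu$ is nonzero. By Schwarz's lemma,
\begin{equation}\label{e:a}
|a_\nu(\xi)|+|s^{-k}A_\nu(\xi,s)|\le Ce^{h|\re\xi|+L|\im\xi|},\qquad |s|\le r.
\end{equation}
In the next lemma, and in Section \ref{s:proofs}, $e_\xi$ and $\Pi_\xi$ are taken at $s=0$. Put
\[
v_{\nu,\xi}=a_\nu(-\xi)e_\xi+a_\nu(\xi)e_{-\xi},\qquad \rho(\xi)=e^{i\xi x_j}w(\xi),
\]
where
\[
w(\xi)=\frac{\sinh\xi H}{\xi}-H\cosh\xi H\ \text{ for the impedance},\qquad w(\xi)=i\sinh\xi H\ \text{ for the tipper}.
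\]
In both cases $|w(\xi)|$ is comparable to $e^{H|\xi|}$ for large real $\xi$.

\begin{lem}\label{l:zero}
For all $\xi\in\C$,
\begin{equation}\label{e:first}
\rho(\xi)\,(a_1-a_2)(-\xi)+\rho(-\xi)\,(a_1-a_2)(\xi)=0.
\end{equation}
If $a_1=a_2$, write $v_\xi=v_{\nu,\xi}$ and $Y(\eta,\xi)=\langle e_\eta,qv_\xi\rangle$. Then for all $\eta,\xi\in\C$,
\begin{equation}\label{e:second}
\rho(\eta)Y(-\eta,\xi)+\rho(-\eta)Y(\eta,\xi)+\rho(\xi)Y(-\xi,\eta)+\rho(-\xi)Y(\xi,\eta)=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:W}, \eqref{e:top} and \eqref{e:a}, the jet of $sGT_\nu e_0$ at $p$ is $O(s^{k+1})$. So by \eqref{e:ut}, as $s\to0$ the jet of $s^{-k}(u_\nu-e_0)$ tends to that of
\[
\tilde u_\nu=-(I+\Pi m_\nu)^{-1}\sum_it_iv_{\nu,\xi_i}.
\]
Let $\mathcal L=(De_0)N-(Ne_0)D$ at $s=0$, so that $\mathcal Le_\xi=\rho(\xi)$. Divide the identity $F=0$ by $s^k$ and let $s\to0$. This gives
\[
\mathcal L(\tilde u_1-\tilde u_2)+\delta_{k0}\,(N\tilde u_1\,D\tilde u_2-N\tilde u_2\,D\tilde u_1)=0.
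\]
The terms linear in $t$ give \eqref{e:first}.

Now let $a_1=a_2$, and take $n=2$ and $(\xi_1,\xi_2)=(\eta,\xi)$. The linear terms of $\tilde u_1$ and $\tilde u_2$ coincide, so the expression multiplying $\delta_{k0}$ has no $t_1t_2$ term. The $t_1t_2$ coefficient of $\tilde u_\nu$ is $\Pi_\eta m_\nu v_\xi+\Pi_\xi m_\nu v_\eta$. Hence $\mathcal L(\Pi_\eta qv_\xi+\Pi_\xi qv_\eta)=0$, which is \eqref{e:second}.
\end{proof}

\section{Invisible anomalies}\label{s:inv}

Section \ref{s:zero} excludes the case where both amplitudes vanish. We now settle that case.

\begin{lem}\label{l:inv}
If the amplitude $A$ of an anomaly $m$ is identically zero, then $m=0$.
\end{lem}

\begin{proof}
Let $Q=(-L-1,L+1)\times(0,H)$, with $dx$ normalized to have mass one. Let $P=-\sigma^{-1}\Delta$ on $L^2(Q,\sigma)$ and $P_0=-\sigma_0^{-1}\partial_y^2$ on $L^2((0,H),\sigma_0)$. Both carry the Dirichlet condition at $y=0$ and the Neumann condition on the rest of the boundary. We construct an isometry intertwining $P_0$ with $P$, show that it is a change of variables, and then show that this change of variables is trivial.

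\emph{The isometry.} By Lemma \ref{l:supp}, $u(s)-e_0(s)$ vanishes outside $B$ for small $s$. It therefore equals $-s(P+s)^{-1}(\sigma^{-1}me_0)$. This expression is meromorphic in $\C$ and still vanishes outside $B$. A pole would produce an eigenfunction of $P$ vanishing outside $B$, contrary to unique continuation. So $u(s)$ is entire. Since $u=e_0$ near $\partial Q$, Green's formula gives
\[
\int_Q\sigma\,u(s)u(s')=\int_0^H\sigma_0\,e_0(s)e_0(s')\qquad\text{for all }s,s'.
\]
If $E_n$ are the eigenvalues of $P_0$, its eigenfunctions are $e_0(-E_n)$. Hence $Ue_0(-E_n)=u(-E_n)$ defines an isometry $U$ with $PU=UP_0$, and $Uf=f$ outside $B$ for every $f$.

If $f$ vanishes on $[h_0,h]$, comparison of norms gives $Uf=f$. If $f\in C_c^\infty(0,H)$ is affine near $[h_0,h]$, then $P_0f$ vanishes there. In that case $PUf=UP_0f=P_0f=Pf$, and again $Uf=f$. Adding functions of these two kinds, we find
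\begin{equation}\label{e:U1}
U1=1,\qquad Uy=y.
\end{equation}

\emph{A travel time function.} Let $\tau(y)=\int_0^y\sqrt{\sigma_0}$. For $\lambda>0$ we have $u(\lambda^2)>0$ by the maximum principle, and $\psi_\lambda=\lambda^{-1}\log u(\lambda^2)$ solves $\lambda^{-1}\Delta\psi_\lambda+|\nabla\psi_\lambda|^2=\sigma$. So for $\chi\in C_c^\infty(Q)$,
\[
\int\chi^2|\nabla\psi_\lambda|^2=\int\chi^2\sigma+\frac2\lambda\int\chi\nabla\chi\cdot\nabla\psi_\lambda.
\]
Outside $B$, the WKB approximation on each piece of the host shows that $\psi_\lambda\to\tau$ locally uniformly as $\lambda\to\infty$. Thus $\psi_\lambda$ is bounded in $H^1_{\rm loc}(Q)$. A weak limit $\psi$ satisfies $|\nabla\psi|^2\le\sigma$ almost everywhere, and $\psi=\tau$ outside $B$.

\emph{Supports.} Let $0<t<\tau(H)$, and choose $\varepsilon<h_0$ with $\tau(\varepsilon)<t$. Consider the waves
\[
\cos(t'\sqrt{P_0})g,\qquad g\in C_c^\infty(0,\varepsilon),\quad |t'|<t-\tau(\varepsilon).
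\]
Their closed span contains $L^2(\{\tau<t\})$. Indeed, if $f$ is orthogonal to them, then $z=\cos(t'\sqrt{P_0})f$ vanishes for $y<\varepsilon$ and $|t'|<t-\tau(\varepsilon)$. After smoothing in $t'$, the energy
\[
I(y)=\int_{|t'|<t-\tau(y)}\big(\sigma_0|\partial_{t'}z|^2+|\partial_yz|^2\big)\,dt'
\]
satisfies $I'\le CI$ on each piece of the host, and changes by a bounded factor at each jump. Hence $f=0$ where $\tau<t$.

Since $Ug=g$, the images of these waves under $U$ are $\cos(t'\sqrt P)g$. As $|\nabla\psi|^2\le\sigma$, finite speed of propagation shows that they are supported in $\{\psi\le t\}$. Thus $U\mathbf 1_{\{\tau<t\}}$ is supported in $\{\psi\le t\}$. The same argument, starting from the top of the layer, shows that $U\mathbf 1_{\{\tau>t\}}$ is supported in $\{\psi\ge t\}$.

These two functions add up to $1$, by \eqref{e:U1}. So $U\mathbf 1_{\{\tau<t\}}=\mathbf 1_{\{\psi<t\}}$ for all but countably many $t$. By linearity and density, $Uf=f\circ\tau^{-1}\circ\psi$, where $\psi$ is truncated to $[0,\tau(H)]$. Now $Uy=y$ gives $\tau^{-1}\circ\psi=y$, and so $Uf=f$ for all $f$. The positive ground state of $P_0$ is then an eigenfunction of $P$ with the same nonzero eigenvalue. This forces $\sigma=\sigma_0$.
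\end{proof}

\section{Recovery of the anomaly}\label{s:proofs}

By Lemma \ref{l:inv}, we may assume that $A_1$ and $A_2$ are not both zero, so that Section \ref{s:zero} applies.

\subsection{Three stations}

\begin{proof}[Proof of Theorem \ref{t:three}]
Let $\boldsymbol\rho(\xi)=w(\xi)(e^{i\xi x_1},e^{i\xi x_2},e^{i\xi x_3})$. Its cross product with $\boldsymbol\rho(-\xi)$ is
\[
\mathbf n(\xi)=\boldsymbol\rho(\xi)\times\boldsymbol\rho(-\xi)=2i\,w(\xi)w(-\xi)\big(\sin\xi(x_2-x_3),\ \sin\xi(x_3-x_1),\ \sin\xi(x_1-x_2)\big).
\]
This is not identically zero, so \eqref{e:first} gives $a_1=a_2=:a\not\equiv0$.

We have three equations \eqref{e:second} for the four unknowns $Y(-\eta,\xi)$, $Y(\eta,\xi)$, $Y(-\xi,\eta)$, $Y(\xi,\eta)$. The symmetry $\langle v_\eta,qv_\xi\rangle=\langle v_\xi,qv_\eta\rangle$ gives a fourth:
\[
a(\eta)Y(-\eta,\xi)+a(-\eta)Y(\eta,\xi)-a(\xi)Y(-\xi,\eta)-a(-\xi)Y(\xi,\eta)=0.
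\]
The determinant of the system is
\[
\mathbf n(\eta)\cdot\mathbf b(\xi)-\mathbf n(\xi)\cdot\mathbf b(\eta),\qquad\text{where }\mathbf b(\xi)=a(\xi)\boldsymbol\rho(-\xi)-a(-\xi)\boldsymbol\rho(\xi).
\]
Fix $\xi$ with $\mathbf n(\xi)\ne0$ and $a(\xi)\neq0$, so that $\mathbf b(\xi)\ne0$. The three distances between the stations are distinct, so the three sines in $\mathbf n(\eta)$ are linearly independent. Hence $|\mathbf n(\eta)\cdot\mathbf b(\xi)|\ge ce^{2H\eta}$ along a sequence $\eta\to+\infty$. By \eqref{e:a}, the other term is $O(e^{(H+h)\eta})$. So the determinant is not identically zero, and the entire function $Y$ vanishes. Lemma \ref{l:end} gives $q=0$.
\end{proof}

\subsection{One station}
We translate so that the station is $(0,H)$.

\begin{proof}[Proof of Theorem \ref{t:one}(2)]
We may take $h<H/2$. The function $\rho$ is even for the impedance and odd for the tipper, so the two equations \eqref{e:first} give $a_1=a_2\not\equiv0$.

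Fix $\xi$. By \eqref{e:a}, $Y(\pm\xi,\eta)=O(e^{2h|\eta|})$ for real $\eta$. The two equations \eqref{e:second} then give $Y(\eta,\xi)\pm Y(-\eta,\xi)=O(e^{(2h-H)|\eta|})$. Lemma \ref{l:decay}(1) shows that $Y=0$, and Lemma \ref{l:end} gives $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:one}(1)]
Let $J$ denote the jet at the station. At $s=0$, formula \eqref{e:ut} becomes $u_\nu=(I+\Pi m_\nu)^{-1}e_0$. By Lemma \ref{l:free}, $Ju_1$ and $Ju_2$ are proportional wherever they are defined and their last entries are nonzero. We have
\[
Je_0=(H,0,1),\qquad Je_{\pm\xi}=\Big(\frac{\sinh\xi H}{\xi},\ \pm i\sinh\xi H,\ \cosh\xi H\Big).
\]
These three vectors are linearly independent for real $\xi\ne0$, because $\tanh\xi H\ne\xi H$.

\emph{One wavenumber.} Take $\Pi=t\Pi_\xi$ with $\xi$ real and nonzero. Then $u_\nu-e_0$ lies in $V_\xi=\operatorname{span}(e_\xi,e_{-\xi})$, so proportionality forces $u_1=u_2=:u(t)$. Expanding in $t$, we find
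\begin{equation}\label{e:krylov}
(\Pi_\xi m_1)^ne_0=(\Pi_\xi m_2)^ne_0\qquad\text{for all }n\ge1.
\end{equation}
In particular, $\langle e_\eta,qe_0\rangle=0$ for all real $\eta\ne0$.

Let $\alpha=\langle e_\xi,m_1e_0\rangle=M_1(\xi)/\xi$ and $\beta=\langle e_\xi,m_1e_\xi\rangle=M_2(\xi)/\xi^2$. Then
\[
v:=\Pi_\xi m_1e_0=\bar\alpha e_\xi+\alpha e_{-\xi},\qquad \Pi_\xi m_1v=\langle e_{-\xi},m_1e_\xi\rangle v+\alpha\bar\beta e_\xi+\bar\alpha\beta e_{-\xi}.
\]
These two vectors span $V_\xi$ exactly when $\im(\bar\alpha^2\beta)\ne0$. Since $m_1$ is skew, this holds for $\xi$ in an open interval. Fix such a $\xi$. By \eqref{e:krylov}, $\Pi_\xi m_1=\Pi_\xi m_2$ on $V_\xi$. Since $u(t)-e_0=-tv+t^2\Pi_\xi m_1v+O(t^3)$, we can also choose two small values of $t$ for which the vectors $u(t)-e_0$ span $V_\xi$. For small $t$, the first and last entries of $Ju(t)$ are nonzero.

\emph{Two wavenumbers.} Fix either of these values of $t$, and take $\Pi=t\Pi_\xi+t'\Pi_\eta$ with $\eta>0$ large. Put
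\[
d(\eta)=\max_{\pm,\pm}|\langle e_{\pm\eta},qe_{\pm\xi}\rangle|.
\]
Constants below do not depend on $\eta$. The derivative of $u_\nu$ at $t'=0$ is
\[
u_\nu'=-(I+t\Pi_\xi m_\nu)^{-1}z_\nu=-z_\nu+tR\,\Pi_\xi m_\nu z_\nu,\qquad z_\nu=\Pi_\eta m_\nu u(t).
\]
Here $R$ is the inverse of $I+t\Pi_\xi m_\nu$ on $V_\xi$, which does not depend on $\nu$. Therefore
\begin{equation}\label{e:diff}
u_2'-u_1'=(z_1-z_2)-tR\,\Pi_\xi\big(qz_1+m_2(z_1-z_2)\big).
\end{equation}
Write $z_1-z_2=c_+e_\eta+c_-e_{-\eta}$. Then
\[
c_\pm=\langle e_{\mp\eta},q(u(t)-e_0)\rangle=O(d(\eta)).
\]
The coefficients of $z_1$ in the basis $e_{\pm\eta}$ are $O(e^{h\eta})$. So the last term of \eqref{e:diff}, which lies in the fixed space $V_\xi$, is $O(e^{h\eta}d(\eta))$.

Differentiating the proportionality of the jets shows that $J(u_2'-u_1')$ is a multiple of $Ju(t)$. Write $Ju(t)$ as a multiple of $(\mu,\mu',1)$, with $\mu\ne0$. Subtract $\mu$ times the third entry of $J(u_2'-u_1')$ from the first entry, and $\mu'$ times the third from the second. By \eqref{e:diff}, we obtain
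\begin{align*}
(c_++c_-)\Big(\frac{\sinh\eta H}{\eta}-\mu\cosh\eta H\Big)&=O(e^{h\eta}d(\eta)),\\
i(c_+-c_-)\sinh\eta H-\mu'(c_++c_-)\cosh\eta H&=O(e^{h\eta}d(\eta)).
\end{align*}
Hence $c_\pm=O(e^{(h-H)\eta}d(\eta))$.

This holds for both values of $t$, and the two vectors $u(t)-e_0$ span $V_\xi$. So $d(\eta)\le Ce^{(h-H)\eta}d(\eta)$, which means that $d(\eta)=0$ for large $\eta$. By analyticity in $\eta$ and then in $\xi$, we have $\langle e_\eta,qe_\xi\rangle=0$ for all $\eta,\xi\in\C$. Lemma \ref{l:end}, with $a=1$, gives $q=0$.
\end{proof}

\end{document}
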